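\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}

\title{The Minimax Regret of Learning in Repeated\\ Multi-Unit Pay-As-Bid Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Problem definition:} A bidder who wants up to $M$ identical units takes part in $T$ pay-as-bid (PAB) auctions against adversarial competing bids. When only her allocation is revealed, the best known bounds on her regret, due to Galgana and Golrezaei, are $\tilde O(MT^{2/3})$ and $\Omega(M\sqrt T+M^{2/3}T^{2/3})$. We ask for the true rate.

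\noindent\textbf{Methodology/results:} Neither bound is tight in general. For all $M$ and $T$, the minimax regret under bandit feedback is
\[
\tilde\Theta\big(MT^{3/5}+M^{2/3}T^{2/3}\big).
\]
A polynomial time algorithm that never overbids attains this rate within a factor $O(\log^2(2\min\{M,T\}))$. It uses the outcome of each unit as a control variate for a neighboring unit. Our lower bound, $\Omega(MT^{3/5}+(MT\log 2M)^{2/3})$, holds even for i.i.d.\ competing bids and shows that some logarithmic factor is necessary. Under full information, we remove the logarithm from the known upper bound, so that the minimax regret is $\Theta(M\sqrt T)$.

\noindent\textbf{Managerial implications:} A bidder with larger demand can learn faster per unit, by placing small steps in her bid curve. No level of demand, however, fully replaces the disclosure of competing bids.
\end{abstract}

\section{Introduction}

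Treasury bills, emission permits and electricity are sold in recurring auctions of many identical units. Under the pay-as-bid (PAB) rule, each participant submits a non-increasing vector of bids, the highest bids win, and every winning bid is paid in full. A participant must therefore shade her bids, and she must learn from experience by how much. Often her only evidence is the number of units she has won.

\citet{GG} formulated this as an online learning problem with $M$ units and $T$ rounds. They observed that utility is a sum of one term per unit, and used this to obtain regret $\tilde O(MT^{2/3})$ under bandit feedback. This is $M$ times the regret of a single first-price auction. Their lower bound, $\Omega(M\sqrt T+M^{2/3}T^{2/3})$, is smaller by a factor as large as $M^{1/3}$.

In this paper, we close the gap up to logarithmic factors. The $M$ outcomes of an auction are far from independent, because the bidder's curve crosses the competitors' curve only once. Neighboring units with nearby bids thus tend to be won or lost together, and a small step between their bids measures a local change in demand with little noise. Such a step can be expensive, since monotonicity may force many other bids to move with it. The balance between these two effects produces a new exponent, $3/5$, which governs the regret whenever $T\le M^5$.

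\subsection{Technical Contributions}

Table~\ref{tab} compares our results with the best previous bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
 & \citet{GG} & This paper\\
\midrule
Bandit, upper bound & $MT^{2/3}\sqrt{\log T}$ & $(MT^{3/5}+M^{2/3}T^{2/3})\log^2(2\min\{M,T\})$\\
Bandit, lower bound & $M\sqrt T+M^{2/3}T^{2/3}$ & $MT^{3/5}+(MT\log 2M)^{2/3}$\\
Full information, upper bound & $M\sqrt{T\log T}$ & $M\sqrt T$\\
Full information, lower bound & $M\sqrt T$ & \\
\bottomrule
\end{tabular}
\caption{\textbf{Regret bounds}, up to absolute constants.}
\label{tab}
\end{table}

\textbf{Multi-Scale Mirror Descent (Section~\ref{sec:full}).} We write the utility of a bid as a telescoping sum over successively coarser roundings of that bid. Under full information, mirror descent on the terms of this sum has regret $O(M\sqrt T)$, which is optimal up to a constant.

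\textbf{Mirror Descent with Probes (Section~\ref{sec:bandit}).} Under bandit feedback, we also group units into dyadic blocks, and we estimate each term by occasionally inserting a step into the bid vector. Up to logarithms, the resulting bound improves on $MT^{2/3}$ by the factor $\min\{T^{1/15},M^{1/3}\}$. Even with the logarithms included, it is always $O(MT^{2/3})$.

\textbf{Regret Lower Bound (Section~\ref{sec:lower}).} We construct i.i.d.\ competing bids under which a step of height $d$ among the informative units costs $\Omega(Md)$. This gives a lower bound that matches our algorithm up to logarithms. It exceeds the previous one by a polynomial factor whenever $T$ is a power of $M$ strictly between $M^0$ and $M^5$.

\subsection{Managerial Implications}

\begin{enumerate}
\item \textbf{Scale helps, up to a point.} The optimal regret per unit and per auction is about $T^{-2/5}+(MT)^{-1/3}$. It falls with demand until $M$ reaches about $T^{1/5}$, and then levels off.
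\item \textbf{Disclosure keeps its value.} If competing bids are published, the same quantity is of order $T^{-1/2}$. In the worst case, even a very large bidder cannot reach this rate from her allocations alone.
\end{enumerate}

\subsection{Other Related Works}

\textbf{Learning in Multi-Unit Auctions.} \citet{PP} study stochastic competing bids, extend the $\Omega(T^{2/3})$ lower bound to continuous bids, and record the same gap in $M$. \citet{GS} treat PAB auctions with budgets and changing valuations. For uniform pricing, see \citet{BDGH} and \citet{PBRPW}. When $M=1$, our problem is essentially the posted-price problem of \citet{KL}, whose idea of hiding a bump in a flat revenue curve we reuse.

\textbf{Interval Queries.} The work closest to ours in technique is that of \citet{DLS}, on selling one item through a menu. They estimate the masses of the intervals of a segment tree, exploit that these masses bound the variances and sum to one at each depth, and obtain $\tilde O(\sqrt T)$ regret. Our variance bound rests on the same principle. In a PAB auction, however, no unit can be queried at two prices, a query has a cost proportional to its width, and the action is a whole monotone vector. The two terms of our rate come from these differences.

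\textbf{Online Learning Tools.} Chaining over bids with a one-sided Lipschitz property appears in \citet{CGGG} and \citet{HZFOW}. Our full information update is a multi-scale form of the Prod rule of \citet{CMS}. Under bandit feedback, we add a logarithmic barrier to an entropic regularizer, following \citet{BCL}, and we debias by randomized telescoping, as in \citet{RG}.

\section{Preliminaries}

\textbf{Notation.} We write $[k]=\{1,\dots,k\}$, and $\mathcal S^{+k}$ for the non-increasing vectors in $\mathcal S^k$. The symbol $\lesssim$ hides an absolute constant, and $\tilde O,\tilde\Theta$ hide logarithms. Powers of two include $1$.

\textbf{Auction format.} We use the model of \citet{GG}. The bidder knows her marginal valuations $\bm v\in[0,1]^{+M}$. In round $t$ she submits $\bm b^t\in[0,1]^{+M}$. To obtain an $m$-th unit she must match the competing bid $b^t_{-m}$, where $0\le b^t_{-1}\le\dots\le b^t_{-M}\le1$. Her allocation and utility are
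\[
x^t(\bm b)=\sum_{m=1}^M\one\{b_m\ge b^t_{-m}\},\qquad
\mu^t(\bm b)=\sum_{m=1}^M(v_m-b_m)\one\{b_m\ge b^t_{-m}\}.
\]
Under \emph{full information} she then observes the competing bids. Under \emph{bandit feedback} she observes only $x^t(\bm b^t)$. The competing bids may depend on the past, but not on her randomness in the current round. We measure
\[
\textsc{Regret}=\sup_{\bm b\in[0,1]^{+M}}\E\Big[\sum_{t=1}^T\mu^t(\bm b)-\sum_{t=1}^T\mu^t(\bm b^t)\Big].
\]
This is the usual expected regret against an oblivious adversary, and the pseudo-regret against an adaptive one. It is the quantity that the analysis of \citet{GG} bounds.

\textbf{Levels.} Fix a power of two $K$. To \emph{play} $\bm p\in[K]^{+M}$ means to bid $\min\{p_m/K,v_m\}$ for each unit $m$. This vector is non-increasing and never overbids. For real $z$, let
\[
y^t_m(z)=\one\big\{\min\{z/K,v_m\}\ge b^t_{-m}\big\},\qquad \rho_m(z)=\max\{v_m-z/K,0\},\qquad w^t_m(z)=\rho_m(z)y^t_m(z).
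\]
The following facts are immediate.
\begin{itemize}
\item[(F1)] $y^t_m(z)$ is non-decreasing in $z$ and non-increasing in $m$.
\item[(F2)] Playing $\bm p$ earns $\sum_m w^t_m(p_m)$. The allocation $x$ reveals every $y^t_m(p_m)=\one\{x\ge m\}$.
\item[(F3)] If $0\le z\le z'$, then $w^t_m(z')\ge w^t_m(z)-(z'-z)/K$.
\end{itemize}
Also $\mu^t(\bm b)\le\sum_m w^t_m(Kb_m)$, so by (F3), rounding a benchmark up to $[K]^{+M}$ costs at most $M/K$ per round. For a power of two $h\le K$, we write $z^{(h)}=h\lceil z/h\rceil$ and apply this to vectors coordinatewise. If $2h\le K$, then $z^{(2h)}=(z^{(h)})^{(2h)}\in\{z^{(h)},z^{(h)}+h\}$.

\textbf{Mirror descent.} Let $\Psi(\bm q)=\sum_f\psi_f(q_f)$, where each $\psi_f$ is convex and differentiable on $(0,\infty)$. Let $D_f$ be the Bregman divergence of $\psi_f$, and $D=\sum_fD_f$. We use the following standard inequality.

\begin{lemma}\label{lem:omd}
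Let $\bm q,\bm q'$ be positive vectors and let $\Psi(\bm u)$ be finite. If $\langle\bm g-\nabla\Psi(\bm q')+\nabla\Psi(\bm q),\bm u-\bm q'\rangle\le\zeta$, then
\[
\langle\bm g,\bm u-\bm q\rangle\le D(\bm u,\bm q)-D(\bm u,\bm q')+\zeta+\sum_f\sup_{z>0}\big\{g_f(z-q_f)-D_f(z,q_f)\big\}.
\]
\end{lemma}

\begin{proof}
Substitute the identity $\langle\nabla\Psi(\bm q')-\nabla\Psi(\bm q),\bm u-\bm q'\rangle=D(\bm u,\bm q)-D(\bm u,\bm q')-D(\bm q',\bm q)$ into the hypothesis, and add $\langle\bm g,\bm q'-\bm q\rangle$ to both sides.
\end{proof}

\section{Learning to Bid in a Repeated Setting}

Both algorithms represent a bid vector by indicators of \emph{features}, in which the utility is linear. We begin with full information, where the features are simpler. The remaining proofs are in the appendix.

\subsection{Full Information Setting}\label{sec:full}

Let $T\ge2$, and let $K$ be the largest power of two not exceeding $T$. In this subsection a feature is a triple $f=(m,h,a)$, where $m\in[M]$, $h\in\{1,2,4,\dots,K/2\}$, and $a\in[K]$ is a multiple of $h$. Set
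\[
\Phi_f(\bm p)=\one\{p_m^{(h)}=a\},\qquad g^t_f=w^t_m(a)-w^t_m(a^{(2h)}),\qquad \eta_h=\tfrac12\sqrt{K/(hT)}.
\]
Since $w^t_m(K)=0$, telescoping gives $\langle\bm g^t,\Phi(\bm p)\rangle=\sum_mw^t_m(p_m)$. Let $\mathcal P$ be the convex hull of the vectors $\Phi(\bm p)$, and let $\psi_f(z)=\eta_h^{-1}z\ln z$.

\begin{algorithm}[Multi-Scale Mirror Descent]\label{alg:full}
Start from $q^1_f=h/K$, which is the average of $\Phi$ over the constant vectors. In round $t$, play a random $\bm p^t$ with $\E\,\Phi(\bm p^t)=\bm q^t$. Then set $\tilde g^t_f=\eta_h^{-1}\ln(1+\eta_hg^t_f)$, and let $\bm q^{t+1}$ maximize $\langle\tilde{\bm g}^t,\bm q\rangle-D(\bm q,\bm q^t)$ over $\mathcal P$.
\end{algorithm}

The coordinates with $h=1$ are the marginal laws of $p_1,\dots,p_M$, and they determine the other coordinates linearly. So $\mathcal P$ is the stochastic dominance polytope of \citet{GG} in other coordinates, and each round requires one convex program of polynomial size. To sample $\bm p^t$, apply the $M$ quantile functions to a single uniform variable.

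\begin{theorem}[Full Information]\label{thm:full}
Algorithm~\ref{alg:full} achieves $\textsc{Regret}=O(M\sqrt T)$.
\end{theorem}

This matches the $\Omega(M\sqrt T)$ lower bound of \citet{GG}.

\subsection{Bandit Feedback Setting}\label{sec:bandit}

\textbf{Algorithm Ideas.} The following heuristic explains the rate. Suppose that we aim for accuracy $\epsilon$ per unit, and that the candidate bid vectors are constant. Comparing $1/\delta$ coarse prices directly takes $1/(\delta\epsilon^2)$ rounds. To compare two prices at distance $\delta$, we can instead bid the higher one up to a random unit and the lower one after it. The outcomes on the two sides of the step differ with probability about $\delta+1/M$, on average over locations. The step costs up to $M\delta$, so we can afford it in a fraction $\epsilon/\delta$ of the rounds. Covering all $1/\delta$ locations then takes $(\delta+1/M)/\epsilon^3$ rounds. Using steps below the width $\delta=\min\{\sqrt\epsilon,M\epsilon\}$ and direct comparison above it gives $T\approx\epsilon^{-5/2}+1/(M\epsilon^3)$. The regret $M\epsilon T$ is then the claimed rate.

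A general bid vector has many flat pieces, and each can hold one step. Our features describe these pieces, with a weight that accounts for their length and for the jumps between them.

\textbf{Parameters.} By adding dummy units with $v_m=0$ and $y_m^t\equiv0$, we may assume that $M\ge2$ is a power of two. Let
\[
N=\min\{M,2^{\lceil\log_22T\rceil}\},\qquad\Lambda=1+\log_2N,\qquad K^*=\min\{T^{2/5},(MT)^{1/3}\}.
\]
If $K^*<\Lambda$, Theorem~\ref{thm:bandit} below follows from the trivial bound $MT$, so assume $K^*\ge\Lambda$. Let $K$ be the largest power of two not exceeding $K^*/\Lambda$, and let $H$ be the largest power of two not exceeding $\min\{M,\sqrt K\}$. The \emph{scales} are $h\in\{1,2,4,\dots,H\}$, and there are at most $\Lambda$ of them. We call $h<H$ \emph{fine} and $h=H$ \emph{coarse}.

\textbf{Blocks and Features.} A dyadic interval is a set $I=\{(i-1)L+1,\dots,iL\}\subseteq[M]$ with $L$ a power of two. Its \emph{class} is the pair $(L,\,i\bmod2)$. The \emph{partner} $m'$ of a unit $m$ is the other element of the dyadic interval of length two that contains $m$. Let $\cA$ consist of the vectors in $[K]^{+M}$ that are constant on every dyadic interval of length $M/N$. This is no restriction unless $M>2T$.

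Fix $\bm p\in\cA$. An \emph{$h$-run} is a maximal interval on which $\bm p^{(h)}$ is constant, and an \emph{$h$-block} is a maximal dyadic interval on which it is constant. The $h$-blocks partition $[M]$, and each lies inside an $H$-block. Their lengths are at least $M/N$, which leaves $2\Lambda$ classes.

Each $h$-block $I$ defines a feature $f=(h,I,a,c)$. Here $a$ is the value of $\bm p^{(h)}$ on $I$. If $|I|\ge2$, then $c=1$. If $I=\{m\}$, then $c$ is the least power of two with $|p_m-p_{m'}|\le cK/M$. The \emph{type} of $f$ is $(|I|,c)$, and its \emph{weight} is $\omega_f=c|I|$. Let $\cF(\bm p)$ be the set of features of $\bm p$ at all scales, let $\cF=\bigcup_{\bm p\in\cA}\cF(\bm p)$, and let $\Phi(\bm p)\in\{0,1\}^{\cF}$ be the indicator vector of $\cF(\bm p)$. Define
\[
g^t_f=\sum_{m\in I}\big(w^t_m(a)-w^t_m(a^{(2h)})\big)\quad\text{if }h<H,\qquad\quad g^t_f=\sum_{m\in I}w^t_m(a)\quad\text{if }h=H.
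\]
Again $\langle\bm g^t,\Phi(\bm p)\rangle=\sum_mw^t_m(p_m)$.

Singleton blocks occur only when $N=M$. Hence $c\le N$, and there are at most $2\Lambda$ types. For each scale and type there are $M/|I|\le N$ intervals and $K/h$ values of $a$. Moreover, a singleton has $c\le1+2M|p_m-p_{m'}|/K$, and $\sum_m|p_m-p_{m'}|\le2K$. Therefore
\begin{equation}\label{eq:count}
\sum_{f\in\cF\text{ of scale }h}|I|\le\frac{2\Lambda MK}{h},\qquad|\cF|\le4\Lambda NK,\qquad\sum_{f\in\cF(\bm p)}\omega_f\le5\Lambda M.
\end{equation}

\textbf{Probes.} Given $\bm p\in\cA$, the bidder chooses at most one \emph{probe}, which is a pair consisting of a fine scale $h$ and a class. Each such pair is chosen with probability $\lambda_h=1/(8\Lambda h)$. With the remaining probability $\lambda_0\ge1/2$, she plays $\bm p$ itself.

In a probe, she draws a uniform sign $\xi\in\{\pm1\}$ and, independently, a uniform \emph{pivot} in each $h$-block of the chosen class. She plays $\tilde{\bm p}$, where
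\[
\tilde p_m=\begin{cases}p_m^{(2h)}&\text{if $m$ precedes a pivot in its own $h$-run, or if $m$ is a pivot and $\xi=-1$,}\\ p_m^{(h)}&\text{otherwise.}\end{cases}
\]
For each pivot $m$, she can compute from her allocation the number
\[
X_m=w^t_m(\tilde p_m)-\rho_m(p^{(h)}_m)\,y^t_{m'}(\tilde p_{m'}).
\]
The second term is the control variate. She then forms estimates $G_f$ for all $f\in\cF(\bm p)$:
\begin{itemize}
\item For a fine feature whose scale and class were probed, $G_f=2|I|\,\xi X_m/\lambda_h$, where $m$ is the pivot of $I$. For every other fine feature, $G_f=0$.
\item For a coarse feature, $G_f=\lambda_0^{-1}\sum_{m\in I}w^t_m(p_m)$ if there was no probe. Otherwise $G_f=-\sum G_{f'}$, summed over the fine $f'\in\cF(\bm p)$ whose block lies in $I$.
\end{itemize}
In the next two lemmas, the competing bids of round $t$ are fixed.

\begin{lemma}[Probes]\label{lem:probe}
The vector $\tilde{\bm p}$ lies in $[K]^{+M}$. Given $\bm p$, the expected utility is at least $\sum_mw^t_m(p_m)-\Lambda M/K$. For every $f\in\cF(\bm p)$, we have $\E[G_f\mid\bm p]=g^t_f$ and $|G_f|\le16\Lambda h|I|$.
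\end{lemma}

\begin{lemma}[Variance]\label{lem:var}
Let $V=\Lambda^3K+\Lambda^2M\sqrt K$. There are numbers $S_f\ge 0$, not depending on $\bm p$, such that $\E[G_f^2\mid\bm p]\le S_f$ whenever $f\in\cF(\bm p)$, and
\[
\sum_{f\in\cF}\frac{S_f}{\omega_f}\lesssim V,\qquad\qquad\max_{\bm p\in\cA}\sum_{f\in\cF(\bm p)}\frac{S_f}{\omega_f}\lesssim\Lambda HM.
\]
\end{lemma}

Estimating each unit and level separately would give $MK$ in place of $V$. This saving is the source of our improvement.

\textbf{The Update.} Put $\tau=N^2/K$, $\kappa_f=32\Lambda h|I|$ and $\eta=\Lambda\sqrt{M/(TV)}$. We use the regularizer
\[
\psi_f(z)=-\frac{\omega_f}{\eta}\,\ell(z)-\kappa_f\ln z,\qquad\text{where}\quad\ell(z)=z\ln\Big(1+\frac\tau z\Big)+\tau\ln\Big(1+\frac z\tau\Big).
\]
The function $\ell$ acts like the entropy for $z\le\tau$, and its slower growth beyond $\tau$ keeps a factor $\log T$ out of the bound. The barrier controls large estimates of either sign. For each $f\in\cF$, choose a vector in $\cA$ that has this feature, and let $\bar{\bm q}$ be the average of $\Phi$ over these choices. Let
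\[
\cQ=(1-1/T)\,\mathrm{conv}\{\Phi(\bm p):\bm p\in\cA\}+\bar{\bm q}/T.
\]
Every point of $\cQ$ has all its coordinates in $[1/(T|\cF|),1]$.

\begin{algorithm}[Mirror Descent with Probes]\label{alg:bandit}
Choose $\bm q^1\in\cQ$ with $\langle-\nabla\Psi(\bm q^1),\bm u-\bm q^1\rangle\le1$ for all $\bm u\in\cQ$. In each round $t$:
\begin{enumerate}
\item Draw $\bm p^t\in\cA$ with $\E\,\Phi(\bm p^t)=\bm q^t$. Play it or probe it, as described above.
\item Set $\hat g^t_f=G_f/q^t_f$ for $f\in\cF(\bm p^t)$, and $\hat g^t_f=0$ otherwise.
\item Choose $\bm q^{t+1}\in\cQ$ with $\langle\hat{\bm g}^t-\nabla\Psi(\bm q^{t+1})+\nabla\Psi(\bm q^t),\bm u-\bm q^{t+1}\rangle\le1/T$ for all $\bm u\in\cQ$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Bandit Feedback]\label{thm:bandit}
For all $M,T\ge1$, Algorithm~\ref{alg:bandit} achieves
\[
\textsc{Regret}\lesssim\big(MT^{3/5}+M^{2/3}T^{2/3}\big)\log^2\big(2\min\{M,T\}\big).
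\]
It never overbids, and it can be implemented with a number of real operations polynomial in $M$ and $T$.
\end{theorem}

\section{Regret Lower Bound}\label{sec:lower}

We now show that both terms of Theorem~\ref{thm:bandit} are necessary.

\begin{theorem}[Regret Lower Bound for the Bandit Setting]\label{thm:lower}
Let $M,T\ge1$ and $\bm v=(1,\dots,1)$. For every algorithm with bandit feedback, there is a distribution of i.i.d.\ competing bid vectors under which
\[
\textsc{Regret}\gtrsim MT^{3/5}+\big(MT\log 2M\big)^{2/3}.
\]
\end{theorem}

The $M^{2/3}T^{2/3}$ argument of \citet{GG} applies a single-unit bound to each unit separately. Because the joint outcome of neighboring units is informative, we do not build on it, and we bound the information in the whole allocation instead.

We split the units into three groups. The first is always won and favors low bids. The last favors high bids. These two pressures cancel for constant vectors, but they penalize any drop across the middle group. In the middle group we hide a bump of height $\epsilon$ and shape $\varphi$ at a random price. The next lemma says when the bump cannot be found. Here $\|\cdot\|$ is the norm of $L^2(\mathbb R)$.

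\begin{lemma}[Hidden Bump]\label{lem:bump}
Let $n=\lceil M/3\rceil$ and $0<\epsilon\le1/24$. Let $\varphi:\mathbb R\to[0,1]$ vanish outside $[-1/64,1/64]$, with $\varphi(0)=1$ and with $\epsilon\varphi$ being $\frac14$-Lipschitz. Suppose that
\begin{equation}\label{eq:hidden}
\epsilon^2T\big(\|\varphi\|^2+\epsilon\Gamma\big)\le2^{-10},\qquad\text{where}\quad\Gamma=\sup_{d>0}\frac{\|\varphi(\cdot+d)-\varphi\|^2}{d\,(1/n+d)}.
\end{equation}
Then, for $\bm v=(1,\dots,1)$, every algorithm has $\textsc{Regret}\ge n\epsilon T/4$ against some i.i.d.\ competing bids.
\end{lemma}

A single tent of width $\sqrt\epsilon$ yields the term $MT^{3/5}$. An average of tents, with widths ranging geometrically from about $\epsilon$ to about $n\epsilon$, yields the second term together with its logarithm.

\section{Concluding Remarks}

The minimax regret of learning to bid in PAB auctions is $\Theta(M\sqrt T)$ under full information, and $\tilde\Theta(MT^{3/5}+M^{2/3}T^{2/3})$ under bandit feedback. The bandit rate is the same for i.i.d.\ and for adversarial competitors.

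We have not determined the exact logarithmic factor in the bandit case. For fixed $M$ and $T\to\infty$, our bounds place the factor multiplying $M^{2/3}T^{2/3}$ between constant multiples of $\log^{2/3}2M$ and $\log^22M$. It would also be interesting to obtain high-probability guarantees, to allow time-varying valuations, and to see whether probes help under uniform pricing.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:full}: Full Information}

Fix the realized competing bids. Let $W(\bm p)=\sum_{t,m}w^t_m(p_m)$, let $\bm p^*$ maximize $W$ over $[K]^{+M}$, and put $\bm u=\Phi(\bm p^*)$. The entropy keeps the iterates positive, so Lemma~\ref{lem:omd} applies to $\tilde{\bm g}^t$ with $\zeta=0$. Its supremum is attained at $z=q^t_f(1+\eta_hg^t_f)$ and equals $q^t_f(g^t_f-\tilde g^t_f)$. Summing over $t$ gives
\[
\sum_t\langle\tilde{\bm g}^t,\bm u\rangle-\sum_t\langle\bm g^t,\bm q^t\rangle\le D(\bm u,\bm q^1)=M\sum_h\eta_h^{-1}\ln(K/h).
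\]
By (F3), $-1\le g^t_f\le h/K$. Since $\eta_h\le1/2$, it follows that $\tilde g^t_f\ge g^t_f-\eta_h(g^t_f)^2$, and that $(g^t_f)^2\le|g^t_f|\le2h/K-g^t_f$. Summing over the features of scale $h$, and using (F3) and the optimality of $\bm p^*$,
\[
\sum_t\sum_{f\text{ of scale }h}u_f(g^t_f)^2\le\frac{2MTh}K+W\big(\bm p^{*(2h)}\big)-W\big(\bm p^{*(h)}\big)\le\frac{3MTh}K.
\]
Writing $K/h=2^j$, we obtain
\[
W(\bm p^*)-\sum_t\langle\bm g^t,\bm q^t\rangle\le M\sqrt T\sum_{j\ge1}2^{-j/2}\Big(2j\ln2+\frac32\Big)\lesssim M\sqrt T.
\]
The conditional expected utility in round $t$ is $\langle\bm g^t,\bm q^t\rangle$, and the discretization costs at most $MT/K\le2M$. \qed

\subsection{Proof of Lemma~\ref{lem:probe}: Probes}

We omit the index $t$ in this proof and the next.

\textbf{Part 1: Validity.} An $h$-run contains at most one $h$-block of each class. Indeed, suppose it contains two, $I$ to the left of $I'$. If their indices are odd, the dyadic sibling of $I$ lies between them. If their indices are even, the sibling of $I'$ does. In both cases a block and its sibling lie in the same run, which contradicts maximality.

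So each run has at most one pivot, and $\tilde{\bm p}$ is non-increasing within each run. On a run with value $a$, its entries lie in $[a,a+h]$ and are at most $K$. Every earlier run has value at least $a+h$. Hence $\tilde{\bm p}\in[K]^{+M}$.

\textbf{Part 2: Cost.} A probe of scale $h$ satisfies $p_m\le\tilde p_m\le p_m+2h$, so by (F3) it loses at most $2hM/K$. Such a probe occurs with probability $2\Lambda\lambda_h=1/(4h)$. Summing over the scales bounds the expected loss by $\Lambda M/K$.

\textbf{Part 3: Unbiasedness.} The partner of a pivot is never a pivot. For blocks of length at least two, it lies in the same block. For singletons, it has the opposite parity. Thus, given the pivots, $\tilde p_{m'}$ does not depend on $\xi$, and
\[
\E_\xi[\xi X_m]=\tfrac12\big(w_m(p^{(h)}_m)-w_m(p^{(2h)}_m)\big).
\]
Averaging over the pivot and the choice of probe gives $\E[G_f\mid\bm p]=g_f$ for fine $f$. For coarse $f$, the $h$-blocks inside $I$ partition $I$ for each fine $h$. Therefore
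\[
\E[G_f\mid\bm p]=\sum_{m\in I}\Big(w_m(p_m)-\sum_{h<H}\big(w_m(p_m^{(h)})-w_m(p_m^{(2h)})\big)\Big)=\sum_{m\in I}w_m(p_m^{(H)})=g_f.
\]

\textbf{Part 4: Range.} We have $|X_m|\le1$, which gives the bound for fine $f$. For coarse $f$ and no probe, $|G_f|\le2|I|$. In a probe of scale $h'<H$ and block length $L$, at most $|I|/L$ pivots lie in $I$, so $|G_f|\le2|I|/\lambda_{h'}\le16\Lambda H|I|$. \qed

\subsection{Proof of Lemma~\ref{lem:var}: Variance}

\textbf{Part 1: Crossing indicators.} For $f=(h,I,a,c)$ and $m\in I$, let $m^-<m^+$ be the units $m$ and $m'$ in increasing order. Define
\[
r=2h+cK/M,\qquad\chi_m(f)=y_{m^-}(a+r)-y_{m^+}(a-r)\in\{0,1\}.
\]
Suppose that $f\in\cF(\bm p)$, and that $m\in I$ is a pivot in a probe of some scale $h'\le h$. Both $p_m$ and $p_{m'}$ lie in $[a-h-cK/M,\,a+cK/M]$. This holds because $m'\in I$ if $|I|\ge2$, and by the definition of $c$ otherwise. The probe raises each level by an amount in $[0,2h]$, so $\tilde p_m,\tilde p_{m'}\in[a-r,a+r]$. By (F1), $|y_m(\tilde p_m)-y_{m'}(\tilde p_{m'})|\le\chi_m(f)$. Also $|\rho_m(\tilde p_m)-\rho_m(p_m^{(h')})|\le h/K$. Hence
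\begin{equation}\label{eq:X}
X_m^2\le\big(\chi_m(f)+h/K\big)^2\le2\big(\chi_m(f)+h^2/K^2\big).
\end{equation}

\textbf{Part 2: Second moments.} We claim that we may take
\[
S_f=64\Lambda h|I|\sum_{m\in I}\big(\chi_m(f)+h^2/K^2\big)+2|I|^2\,\one\{h=H\}.
\]
For fine $f$, this follows from \eqref{eq:X}, since $G_f^2=4|I|^2X_m^2/\lambda_h^2$ with probability $\lambda_h$, the pivot $m$ is uniform in $I$, and $G_f=0$ otherwise.

Let $f$ be coarse. The event of no probe contributes at most $|I|^2/\lambda_0\le2|I|^2$. In a probe of scale $h'$ and block length $L$, the Cauchy--Schwarz inequality gives
\[
G_f^2\le\frac{4|I|}{\lambda_{h'}^2}\sum_{\text{pivots }m\in I}L\,X_m^2.
\]
Each unit lies in exactly one $h'$-block, whose class is probed with probability $\lambda_{h'}$, and it is then the pivot with probability $1/L$. By \eqref{eq:X}, the probes of scale $h'$ together contribute at most $8|I|\lambda_{h'}^{-1}\sum_{m\in I}(\chi_m(f)+H^2/K^2)$. The claim follows from $\sum_{h'<H}\lambda_{h'}^{-1}\le8\Lambda H$.

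\textbf{Part 3: Summing over all features.} Fix a scale $h$ and a type. This fixes $c$ and $r$, and each pair $(m,a)$ belongs to at most one such feature. Write
\[
\chi_m(f)=\big[y_{m^-}(a+r)-y_{m^-}(a-r)\big]+\big[y_{m^-}(a-r)-y_{m^+}(a-r)\big].
\]
By (F1), for each $m$ the first bracket is nonzero for at most $2r/h+1$ multiples $a$ of $h$. For each $a$, the second bracket is nonzero for at most two units $m$. Thus
\[
\sum_{m,a}\Big(\chi_m(f)+\frac{h^2}{K^2}\Big)\le M\Big(\frac{2r}h+1\Big)+\frac{2K}h+M\le6M+\frac{4cK}h.
\]
Since $\omega_f=c|I|$, the first term of $S_f$ contributes at most $64\Lambda(6Mh+4K)$ to $\sum_fS_f/\omega_f$ for this scale and type. We sum over the scales and the at most $2\Lambda$ types, and bound the second term of $S_f$ by \eqref{eq:count}. This gives
\[
\sum_{f\in\cF}\frac{S_f}{\omega_f}\lesssim\Lambda^2MH+\Lambda^3K+\frac{\Lambda MK}H\lesssim V,
\]
because $\frac12\min\{M,\sqrt K\}\le H\le\sqrt K$.

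Finally, $S_f/\omega_f\lesssim\Lambda h|I|$, and the $h$-blocks of $\bm p$ partition $[M]$. Summing over $h\le H$ proves the second bound. \qed

\subsection{Proof of Theorem~\ref{thm:bandit}: Mirror Descent with Probes}

\textbf{Part 1: Stability.} Differentiation gives
\[
\psi_f''(z)=\frac{\omega_f}{\eta z(1+z/\tau)}+\frac{\kappa_f}{z^2}.
\]
Fix $t$ and $f$, and write $q=q^t_f$ and $\hat g=\hat g^t_f$. By Lemma~\ref{lem:probe}, $|\hat g|\le\kappa_f/(2q)$. For $z\ge2q$ we have $\psi_f'(z)-\psi_f'(q)\ge\kappa_f/(2q)$, so $z\mapsto\hat g(z-q)-D_f(z,q)$ is non-increasing there. On $(0,2q]$ we have $\psi_f''\ge\omega_f/(4\eta q(1+q/\tau))$. Hence
\[
\sup_{z>0}\big\{\hat g(z-q)-D_f(z,q)\big\}\le2\eta\,q(1+q/\tau)\,\hat g^2/\omega_f.
\]
Condition on the past and on the current competing bids. Then $\E\hat g=g^t_f$ by Lemma~\ref{lem:probe}, and $\E\hat g^2\le S_f/q$ by Lemma~\ref{lem:var}. Since $\bm q^t$ is a mixture of vectors $\Phi(\bm p)$, the expected sum of these suprema is at most
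\[
2\eta\sum_f\Big(1+\frac{q^t_f}\tau\Big)\frac{S_f}{\omega_f}\lesssim\eta\Big(V+\frac{\Lambda HMK}{N^2}\Big)\lesssim\eta V.
\]
For the last step, $HMK/N^2\le K$ if $N=M$. Otherwise $N\ge2T\ge K$, and $HMK/N^2\le M\sqrt K$.

\textbf{Part 2: Initial divergence.} From $\ln(1+s)\le3\ln N+s/N^3$ and $\ln(1+s)\le s$, we get
\[
0\le\ell(z)\le3\Lambda z+\frac1{KN}.
\]
By \eqref{eq:count} and $c\le N$,
\[
\sum_f\omega_fq^1_f\le5\Lambda M,\qquad\sum_f\omega_f\le4\Lambda MKN,\qquad\sum_f\kappa_f\le64\Lambda^3MK.
\]
Also $\ln(T|\cF|)\lesssim\ln2T$. The choice of $\bm q^1$ therefore gives, for every $\bm u\in\cQ$,
\[
D(\bm u,\bm q^1)\le1+\Psi(\bm u)-\Psi(\bm q^1)\le1+\frac1\eta\sum_f\omega_f\ell(q^1_f)+\sum_f\kappa_f\ln(T|\cF|)\lesssim\frac{\Lambda^2M}\eta+\Lambda^3MK\ln2T.
\]

\textbf{Part 3: Regret analysis.} Fix a benchmark $\bm b$. On each dyadic interval of length $M/N$, raise all its entries to the first one. This changes nothing if $N=M$. Otherwise the total increase is at most $M/N\le M/T$, because $\bm b$ is monotone. Rounding up then gives $\bm p^*\in\cA$ such that, by (F3),
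\[
\langle\bm g^t,\Phi(\bm p^*)\rangle\ge\mu^t(\bm b)-M/K-M/T\quad\text{for every }t.
\]
Let $\bm u=(1-1/T)\Phi(\bm p^*)+\bar{\bm q}/T\in\cQ$. Utilities of played vectors lie in $[0,M]$, so passing from $\Phi(\bm p^*)$ to $\bm u$ loses at most a further $M/T$ per round. By Lemma~\ref{lem:probe}, the conditional expected utility of the algorithm in round $t$ is at least $\langle\bm g^t,\bm q^t\rangle-\Lambda M/K$.

Now apply Lemma~\ref{lem:omd} to $\hat{\bm g}^t$ with $\zeta=1/T$, sum over $t$, and take expectations. The vector $\bm u$ is deterministic and $\hat{\bm g}^t$ is conditionally unbiased, so Parts 1 and 2 yield
\[
\textsc{Regret}\lesssim\frac{\Lambda MT}K+\frac{\Lambda^2M}\eta+\eta TV+\Lambda^3MK\ln2T.
\]

\textbf{Part 4: Substituting the parameters.} Recall that $K^*/(2\Lambda)\le K\le K^*/\Lambda$. The first term is at most $2\Lambda^2\max\{MT^{3/5},(MT)^{2/3}\}$. Each of the two middle terms equals
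\[
\Lambda\sqrt{MTV}\le\Lambda^{5/2}\sqrt{MKT}+\Lambda^2M\sqrt T\,K^{1/4}\le\Lambda^2(MT)^{2/3}+\Lambda^2MT^{3/5}.
\]
The last term is at most $\Lambda^2MT^{2/5}\ln2T\lesssim\Lambda^2MT^{3/5}$. Since $\Lambda\lesssim\log(2\min\{M,T\})$, the regret bound follows.

\textbf{Part 5: Complexity analysis.} A dyadic interval is an $h$-block exactly when $\bm p^{(h)}$ agrees at its two endpoints and, unless it is $[M]$, disagrees at the two endpoints of its parent. The index $c$ of a singleton is also determined by the levels at the endpoints of its parent. So a linear function of $\Phi(\bm p)$ can be maximized over $\cA$ by dynamic programming on the binary tree of dyadic intervals of length at least $M/N$. The state is the pair of endpoint levels, and each merge examines at most $K^4$ cases. The same program identifies $\cF$ and the vectors that define $\bar{\bm q}$.

The conditions on $\bm q^1$ and $\bm q^{t+1}$ ask for a small duality gap $\max_{\bm u\in\cQ}\langle\nabla F(\bm q),\bm q-\bm u\rangle$, for $F=\Psi$ and for $F=D(\cdot,\bm q^t)-\langle\hat{\bm g}^t,\cdot\rangle$ respectively. If $F$ is convex with a $\beta$-Lipschitz gradient on a compact convex set of diameter $d$, then one of the first $k\ge2$ Frank--Wolfe iterates has gap $O(\beta d^2/k)$ \citep[Theorem~2]{Jaggi}. Here $\beta$ and $d$ are polynomial in $M$ and $T$, because coordinates in $\cQ$ are at least $1/(T|\cF|)$. Each iteration is one linear optimization. Each iterate is an explicit mixture of vectors $\Phi(\bm p)$, from which $\bm p^t$ can be drawn. \qed

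\subsection{Proof of Lemma~\ref{lem:bump}: Hidden Bump}

\textbf{Part 1: The instances.} Note that $3n-2\le M$. Let $B=\{n,\dots,2n-1\}$, and let $c_m=\frac58-\frac{m-n}{8n}\in(\frac12,\frac58]$ for $m\in B$. For $b\in[0,1/4]$, define
\[
F_m(b)=\begin{cases}1&m<n,\\ c_m/(1-b)&m\in B,\\ b/(1-b)&2n\le m\le3n-2,\\ 0&m>3n-2.\end{cases}
\]
Let $F_m$ be constant on $[1/4,1)$, with $F_m(1)=1$. For $\theta\in[1/16,3/16]$, let $F^\theta_m(b)=F_m(b)+\epsilon\varphi(b-\theta)$ for $m\in B$, and $F^\theta_m=F_m$ otherwise.

On $[0,1/4]$ and for $m\in B$, the function $F_m$ has slope at least $1/2$ and values in $[1/2,5/6]$. For $m\ge2n$ its values there are at most $1/3$. So both families consist of distribution functions that are non-increasing in $m$. Applying their quantile functions to a common uniform variable produces a valid competing bid vector with these marginals. We write $P_0$ and $P_\theta$ for the resulting i.i.d.\ environments, and $\E_0$ and $\E_\theta$ for the expectations.

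We may assume that the algorithm never bids above $1/4$. Indeed, no competing bid lies in $(1/4,1)$, and a bid of $1$ always wins and earns nothing. Capping the bids at $1/4$ therefore cannot reduce utility. The original allocation can be recovered as the larger of the new allocation and the number of bids equal to $1$.

\textbf{Part 2: The cost of a drop.} Let $s(\bm b)=b_n-b_{2n-1}$ and $U=n-1+\sum_{m\in B}c_m$. Under $P_0$, the expected utility of $\bm b$ is
\[
\sum_{m<n}(1-b_m)+\sum_{m\in B}c_m+\sum_{m=2n}^{3n-2}b_m\le U-(n-1)s(\bm b)\le U-\frac n2s(\bm b),
\]
where we used that $s(\bm b)=0$ if $n=1$. Every constant vector earns exactly $U$. If the regret under $P_0$ is at least $n\epsilon T/4$, we are done. Otherwise,
\begin{equation}\label{eq:spread}
\E_0\sum_ts(\bm b^t)\le\epsilon T/2.
\end{equation}

\textbf{Part 3: Information.} Given $\bm b$, the allocation under $P_\theta$ equals $m$ with probability $F^\theta_m(b_m)-F^\theta_{m+1}(b_{m+1})$, where $F^\theta_0=1$ and $F^\theta_{M+1}=0$. This differs from the probability under $P_0$ only for $n-1\le m\le2n-1$. For $m=n-1$ and $m=2n-1$, it is at least $1/8$. For the values in between, with $d_m=b_m-b_{m+1}$, it is at least
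\[
\frac1{8n}+\frac{d_m}2-\frac{d_m}4\ge\frac18\Big(\frac1n+d_m\Big).
\]
We bound the Kullback--Leibler divergence by the $\chi^2$ divergence. The divergence $\mathrm{KL}(P_0\|P_\theta)$ for one allocation is then at most
\[
8\epsilon^2\bigg[\varphi(b_n-\theta)^2+\varphi(b_{2n-1}-\theta)^2+\sum_{m=n}^{2n-2}\frac{\big(\varphi(b_m-\theta)-\varphi(b_{m+1}-\theta)\big)^2}{1/n+d_m}\bigg].
\]
Draw $\theta$ uniformly from $[1/16,3/16]$, so that its density is $8$. The average of this bound over $\theta$ is at most $64\epsilon^2(2\|\varphi\|^2+\Gamma s(\bm b))$. By the chain rule, \eqref{eq:spread} and \eqref{eq:hidden}, the divergence between the laws of the whole history is on average at most
\[
128\,\epsilon^2T\big(\|\varphi\|^2+\epsilon\Gamma\big)\le1/8.
\]
By the inequalities of Pinsker and Jensen, their total variation distance is on average at most $1/4$.

\textbf{Part 4: Regret.} Let $Y_\theta=\frac1{nT}\sum_t\sum_{m\in B}\varphi(b^t_m-\theta)\in[0,1]$. The average of $\E_0Y_\theta$ over $\theta$ is at most $8\int\varphi\le1/4$. By Part 3, some $\theta$ has $\E_\theta Y_\theta\le1/2$. For this $\theta$, the algorithm earns at most $TU+n\epsilon T/2$ in expectation. The constant vector $(\theta,\dots,\theta)$ earns $TU+(1-\theta)n\epsilon T\ge TU+3n\epsilon T/4$. \qed

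\subsection{Proof of Theorem~\ref{thm:lower}: Regret Lower Bound}

Let $\Delta_w(z)=\max\{1-|z|/w,0\}$. Then $\|\Delta_w\|\le\sqrt w$ and $\|\Delta_w'\|=\sqrt{2/w}$, so
\begin{equation}\label{eq:tent}
\|\Delta_w(\cdot+d)-\Delta_w\|\le2\min\{\sqrt w,\,d/\sqrt w\}.
\end{equation}

\textbf{Part 1: The term $MT^{3/5}$.} Take $\epsilon=2^{-12}T^{-2/5}$ and $\varphi=\Delta_{\sqrt\epsilon}$. The support and Lipschitz conditions of Lemma~\ref{lem:bump} hold because $\sqrt\epsilon\le1/64$. We have $\|\varphi\|^2\le\sqrt\epsilon$, and $\Gamma\le4/\sqrt\epsilon$ by \eqref{eq:tent}. The left side of \eqref{eq:hidden} is thus at most $5\epsilon^{5/2}T=5\cdot2^{-30}$. The lemma gives regret at least $2^{-14}nT^{3/5}$.

\textbf{Part 2: The term $(MT\log2M)^{2/3}$.} Let $J=1+\lfloor\log_4n\rfloor$, which is of order $\log2M$. If $T<n^2J^2$, then
\[
(nTJ)^{2/3}\le(nJ)^{4/5}T^{3/5}\lesssim nT^{3/5},
\]
and Part 1 suffices. Otherwise, take
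\[
\epsilon=2^{-8}\Big(\frac{J^2}{nT}\Big)^{1/3},\qquad w_i=4^i\epsilon,\qquad\varphi=\frac1J\sum_{i=1}^J\Delta_{w_i}.
\]
Then $w_J\le4n\epsilon\le1/64$, and the Lipschitz constant of $\epsilon\varphi$ is at most $J^{-1}\sum_{i=1}^J4^{-i}\le1/4$. Summing geometric series, and using \eqref{eq:tent} separately for $w_i\le d$ and $w_i>d$, we get
\[
\|\varphi\|\le\frac{2\sqrt{w_J}}J\le\frac{4\sqrt{n\epsilon}}J,\qquad\|\varphi(\cdot+d)-\varphi\|\le\frac{8\sqrt d}J.
\]
Hence $\Gamma\le64n/J^2$, and the left side of \eqref{eq:hidden} is at most $80n\epsilon^3T/J^2=80\cdot2^{-24}$. Lemma~\ref{lem:bump} gives regret at least $2^{-10}(nTJ)^{2/3}$.

Since $n\ge M/3$, the larger of the two bounds proves the theorem. \qed

\end{document}
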